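\documentclass[12pt,a4paper]{amsart}
\usepackage[centering,text={15.5cm,23cm}]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\shK}{\mathcal{K}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shP}{\mathcal{P}}
\newcommand{\shLS}{\mathcal{LS}}
\newcommand{\foP}{\mathfrak{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gp}{\mathrm{gp}}
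\newcommand{\LS}{\operatorname{LS}_{k^\dagger}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\depth}{\operatorname{depth}}

\begin{document}

\title{Log structures from leading coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corti and Ruddat state that the compatible log structures on a viable
generically Gorenstein toroidal crossing space $Y$ correspond
bijectively to the sections of an explicit sheaf $\shLS_Y^\times$. We
give a short treatment that realises each such log structure by
rational functions on the components of $Y$.

For every $Y$ we prove that the classifying map is injective and find
its image. We prove that it is bijective under a gluing property that
the original proof uses without stating it. Some such hypothesis is
necessary: we construct a $4$-fold, not Cohen--Macaulay, for which the
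map is not surjective.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{assumption}
The base field $k$ is perfect, and a \emph{space} is a scheme or
Deligne--Mumford stack of finite type over $k$. Sheaves and stalks are
Zariski on a scheme and \'etale on a stack. Log structures are
integral.\footnote{The last two conventions are implicit in
\cite[\S4]{CR}, where $Y$ is covered by affines and a log structure is
an extension of its ghost sheaf by $\shO_Y^\times$.}
\end{assumption}

A generically Gorenstein toroidal crossing (ggtc) space $Y$ is a union
of normal components that looks like a Stanley--Reisner scheme at the
generic point of each stratum. The strata of codimension one and two
are called \emph{slabs} and \emph{joints}. When $Y$ is viable, Corti
and Ruddat put a line bundle $\shL_\rho$ on each slab. They define
$\shLS_Y^\times$ to be the sheaf of tuples $(f_\rho)$ of nowhere
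vanishing sections that satisfy one condition at each joint. Their main
theorem \cite[Theorem~4.3]{CR} asserts that a certain map
\[
r\colon \LS(Y)\longrightarrow \Gamma(Y,\shLS_Y^\times)
\]
is bijective, where $\LS(Y)$ is the set of isomorphism classes of
compatible log structures over the standard log point $k^\dagger$.

The purpose of this paper is to give a simple proof of this theorem.
We do not prove it in the printed generality, because in that
generality it is false. We prove it wherever the argument of \cite{CR}
applies, and we determine the image of $r$ in all cases.

\subsection{The proof in informal terms}

Let $t$ be the section of the log structure that comes from
$k^\dagger$. At the generic point of a component $Y_\sigma$, any
section $p$ is uniquely a unit $\xi_\sigma$ times a power of $t$. We
call the rational function $\xi_\sigma$ the \emph{leading coefficient}
of $p$ on $Y_\sigma$. Its divisor depends only on the image of $p$ in
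the ghost sheaf, and $f_\rho$ records how it jumps across the slab
$\rho$. For example, on the central fibre of $ab=gt^\ell$, with $g$ a
unit, the section $a$ has leading coefficients $a$ and $g/b$, and the
jump is $g\cdot b^{-1}\otimes a^{-1}$.

So, given $f=(f_\rho)$, there is only one candidate for the log
structure: the sheaf of tuples of rational functions that have the
right divisors and jump as $f$ dictates. It is a log structure with
the right ghost sheaf exactly when such tuples exist locally, in which
case we call $f$ \emph{liftable}. Finding a tuple means writing a
cocycle of units on the edges of a polytope as a coboundary.

\subsection{The main theorem and its scope}

We call $Y$ \emph{well glued} if, near each point, the components can
be ordered so that functions on the intersections of any one component
with the earlier ones extend to that component, provided that they
agree on the reduced overlaps (Definition~\ref{dfn:well}).

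\begin{thm}\label{thm:main}
Let $Y$ be a viable ggtc space.
\begin{enumerate}[(1)]
\item The map $r$ is injective, and its image is the set of liftable
sections.
\item If $Y$ is well glued, then $r$ is bijective.
\end{enumerate}
\end{thm}

The hypothesis in (2) follows from the gluing that is used in
\cite{CR} to prove surjectivity (Remark~\ref{rem:gap}). It holds for
all toroidal crossing spaces and all surfaces, and for an arbitrary $Y$
it holds outside a closed subset of codimension at least three
(Proposition~\ref{pro:well}). In characteristic zero it can be replaced
by Serre's condition $S_3$, so the printed statement is true there for
all Cohen--Macaulay spaces (Proposition~\ref{pro:S3}). It cannot simply
be dropped:

\begin{thm}\label{thm:counter}
Over any algebraically closed field there is an affine viable ggtc
scheme of dimension $4$ for which $r$ is not surjective.
\end{thm}

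\subsection{Earlier work}

For normal crossing spaces the subject goes back to Friedman's
$d$-semistability \cite{Fr} and its logarithmic interpretations
\cite{KN,Ka,Ol}. Toroidal crossing spaces were introduced by
Schr\"oer and Siebert \cite{SS}. The description of log structures by
slab functions subject to a multiplicative condition at the joints is
due to Gross and Siebert \cite[Theorem~3.22]{GS}, for unions of toric
varieties; see \cite{FFR,Fe} for later developments. These works assume
the toric local models at every point, so Theorem~\ref{thm:counter}
does not affect them. The only proof that we know of for ggtc spaces is
the one in \cite{CR}.

\subsection{This paper in relation to earlier work}

The objects that we study, including $\shL_\rho$, the joint condition
and $r$, are those of \cite{CR}. We use none of the results of that
paper. The proof there passes through a subsheaf of
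$\mathcal{E}xt^1(\shM,\shO_Y^\times)$, computed from a resolution of
the relative ghost sheaf $\shM$. It also uses coherence in $2$-groups,
a shelling, and a gluing of local log structures. None of these is
needed here, because the slab bundles and the log structure are defined
globally, as subsheaves of sheaves that are known in advance.

Several ideas are borrowed. That a log structure on a reduced space is
controlled at the generic points is \cite[Proposition~3.11]{GS}, and
slab functions are indexed by the edges of a polytope in
\cite[Theorem~3.22]{GS}. Rational functions with prescribed divisors on
the components appear in \cite[\S4.4]{CR}, and extension by zero
defines the structure map in \cite[\S4.9]{CR}. The induction in
Lemma~\ref{lem:patch} is a form of the one in \cite[\S4.8]{CR}. The
counterexample rests on the classical fact that cones over abelian
varieties of dimension at least two are not Cohen--Macaulay.

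\subsection{Plan of the paper}

We recall the definitions in \S\ref{sec:ggtc}, construct
$\shLS_Y^\times$ in \S\ref{sec:LS}, and prove Theorem~\ref{thm:main}
in \S\ref{sec:proof}. The two propositions and the counterexample are
in \S\ref{sec:examples}, on which the proof of Theorem~\ref{thm:main}
does not depend.

\section{Viable ggtc spaces}\label{sec:ggtc}

Let $Y=\coprod_{\eta\in T}Y_\eta^\star$ be a reduced equidimensional
space, stratified by finitely many irreducible strata whose generic
points $\eta$ have trivial stabiliser. The closure $Y_\eta$ of
$Y_\eta^\star$ is a union of strata and carries the reduced structure.
We write $\eta\le\tau$ if $Y_\eta\subset Y_\tau$. The letters $\sigma$,
$\rho$, $\omega$ denote components, slabs and joints.

\begin{dfn}[{\cite[\S\S2.3--2.4]{CR}}]\label{dfn:ggtc}
A \emph{ggtc space} is such a $Y$ with the following properties and
data.
\begin{enumerate}[(a)]
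\item The components are normal, and the normalisation of $Y$ is a
trivial double cover over each $Y_\rho^\star$. The space $Y$ is the
push-out of its components along its slabs; that is, $\shO_Y$ is the
sheaf of tuples of functions on the components that agree on the slabs.
\item There is a sheaf of monoids $\shP$, pulled back from the poset
$T$, with a section $\one$. Each stalk $P_\eta$ is a sharp toric monoid
with interior $\one+P_\eta$. Its proper faces $F_\tau$ are indexed by
the strata $\tau\ge\eta$, and the generisation maps are the quotients
$P_\eta\to P_\eta/F_\tau=P_\tau$.

We put $\shM=\shP^\gp/\ZZ\one$. The faces $F_\tau$ project bijectively
onto the sets of lattice points of the cones of a complete fan
$\Sigma_\eta$ in $M_\eta$. We denote these cones by $\tau$ as well.
\item For each $\eta$ there is an isomorphism, respecting the strata,
between $\widehat\shO_{Y,\eta}$ and the completion at the origin of the
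Stanley--Reisner ring $k(\eta)[\Sigma_\eta]$.
\end{enumerate}
\end{dfn}

\begin{notation}\label{nota:local}
When a point $y\in Y_\eta^\star$ is fixed, we consider only the closed
strata through $y$, and write
\[
P=P_\eta,\quad M=M_\eta,\quad \Sigma=\Sigma_\eta,\quad
A=\shO_{Y,y},\quad A_\tau=\shO_{Y_\tau,y}.
\]
Near $y$ we have $Y_\tau\cap Y_{\tau'}=Y_{\tau\cap\tau'}$ as sets. The
image of $p\in P$ in $M$ is $[p]$.

Generisation to a component is a map
$\nu_\sigma\colon P\to P_\sigma=\NN$ with $\nu_\sigma(\one)=1$ and
$\nu_\sigma^{-1}(0)=F_\sigma$. The $\nu_\sigma$ are the vertices of a
convex polytope, a slice of the cone dual to $P$. Let $Q_\tau$ be its
face dual to $F_\tau$. The vertices, edges and $2$-faces of $Q_\tau$
correspond to the components, slabs and joints that contain $Y_\tau$.

Call $\sigma,\sigma'$ \emph{adjacent} if $\rho=\sigma\cap\sigma'$ is a
slab. In that case $d_{\sigma\sigma'}\colon M\to\ZZ$ is the surjection
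that vanishes on $\rho$ and is nonnegative on $\sigma'$. For $m\in M$,
define a Weil divisor on $Y_\sigma$ near $y$ by
\[
D_\sigma(m)=\sum_{\sigma'\text{ adjacent to }\sigma}
d_{\sigma'\sigma}(m)\,Y_{\sigma\cap\sigma'} .
\]
In the toric model this is the divisor of the monomial $z^m$. It is
linear in $m$, effective for $m\in\sigma$, and compatible with
generisation. A germ at $y$ of a rational function on $Y_\sigma$ has
\emph{type $m$} if its divisor is $D_\sigma(m)$.
\end{notation}

\begin{dfn}[{\cite[\S2.5]{CR}}]
The ggtc space $Y$ is \emph{viable} if, for all $y$, all
$\tau\in\Sigma$ and all $m\in\tau\cap M$, there is a germ at $y$ of a
regular function on $\bigcup_{\sigma\ge\tau}Y_\sigma$ that has type $m$
on each of these components.
\end{dfn}

From now on $Y$ is viable. Since $\sigma\cap M$ generates $M$, there
are functions of every type on $Y_\sigma$. By normality, two of the
same type differ by a unit of $A_\sigma$.

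\section{The sheaf $\shLS_Y^\times$}\label{sec:LS}

\subsection{Slab bundles}

Let $\rho=\sigma\cap\sigma'$ be a slab and $d=d_{\sigma\sigma'}$. By
viability, $Y_\rho$ is Cartier in both components along $Y_\rho^\star$,
so we have a line bundle
\[
\shN_\rho=\shO_{Y_\sigma}(Y_\rho)|_{Y_\rho^\star}\otimes
\shO_{Y_{\sigma'}}(Y_\rho)|_{Y_\rho^\star}.
\]
Let $y\in Y_\rho$, and let $x,x'$ have type $m$ on
$Y_\sigma,Y_{\sigma'}$. Along $Y_\rho^\star$, both $x$ and $1/x'$ have
divisor $-d(m)Y_\rho$. Hence the \emph{jump}
\[
[x:x']=x\otimes (x')^{-1}
\]
generates $\shN_\rho^{d(m)}$ on the part of $Y_\rho^\star$ near $y$.
The jump is multiplicative in the pair $(x,x')$, and
$[x':x]=[x:x']^{-1}$. If $d(m)=0$, it is the function
$x|_{Y_\rho}/x'|_{Y_\rho}$.

\begin{lem}\label{lem:jump}
If $d(m)=0$, then $[x:x']\in A_\rho^\times$.
\end{lem}

\begin{proof}
The monoid $\rho\cap M$ generates $\ker d$, so we may assume that
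$m\in\rho$. Viability gives a function $g$ of type $m$ on
$Y_\sigma\cup Y_{\sigma'}$. Then $x=ug$ and $x'=u'g$ for units $u,u'$,
and $[x:x']=u/u'$.
\end{proof}

\begin{dfn}
The \emph{slab bundle} $\shL_\rho$ is the $\shO_{Y_\rho}$-submodule of
the direct image of $\shN_\rho$ that is generated, near each point, by
a jump $[x:x']$ of some type $v$ with $d(v)=1$.
\end{dfn}

By Lemma~\ref{lem:jump}, the choices of $v,x,x'$ do not matter, and a
jump of any type $m$ generates $\shL_\rho^{d(m)}$. The sheaf
$\shL_\rho$ is invertible because $Y_\rho^\star$ is dense in the
reduced space $Y_\rho$. It is the bundle of \cite[\S3.1]{CR}, which is
glued from the pieces
$\shO(-D_\sigma(v))|_{Y_\rho}\otimes\shO(D_{\sigma'}(v))|_{Y_\rho}$ by
maps that are the identity of $\shN_\rho$ over $Y_\rho^\star$.

\subsection{The joint condition}

Let $f=(f_\rho)$ be a tuple of nowhere vanishing sections of the slab
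bundles. Fix $y$ and $m\in M$, and choose a function $x_\sigma$ of type
$m$ on each component. For each slab $\rho=\sigma\cap\sigma'$, define a
unit $c_{\sigma\sigma'}=c_{\sigma'\sigma}^{-1}\in A_\rho^\times$ by
\begin{equation}\label{eq:c}
f_\rho^{\,d_{\sigma\sigma'}(m)}=c_{\sigma\sigma'}\,[x_\sigma:x_{\sigma'}].
\end{equation}
Replacing each $x_\sigma$ by $u_\sigma x_\sigma$, with
$u_\sigma\in A_\sigma^\times$, multiplies $c_{\sigma\sigma'}$ by
$u_{\sigma'}/u_\sigma$. So the following conditions depend only on $f$.

\begin{dfn}
The tuple $f$ is a \emph{section of $\shLS_Y^\times$} if, for all $y$
and $m$, and for each joint $\omega$ with surrounding components
$\sigma_1,\dots,\sigma_n,\sigma_{n+1}=\sigma_1$ in cyclic order,
\begin{equation}\label{eq:joint}
\prod_{i=1}^n c_{\sigma_i\sigma_{i+1}}=1\quad\text{in }A_\omega .
\end{equation}
It is \emph{liftable} if, for all $y$ and $m$, the $x_\sigma$ can be
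chosen so that every $c_{\sigma\sigma'}$ is $1$. Equivalently, there
are $u_\sigma\in A_\sigma^\times$ with
\begin{equation}\label{eq:lift}
u_\sigma=c_{\sigma\sigma'}u_{\sigma'}\quad\text{in }A_\rho
\quad\text{for every slab }\rho=\sigma\cap\sigma'.
\end{equation}
\end{dfn}

A liftable tuple clearly satisfies \eqref{eq:joint}. Equation
\eqref{eq:joint} is the joint condition of \cite[\S3.2]{CR}. Indeed,
the joint isomorphism defined there, evaluated at $m$, cancels the
factors of $\bigotimes_i(x_{\sigma_i}\otimes x_{\sigma_{i+1}}^{-1})$ in
pairs and sends this generator to $1$. The condition is imposed there
at the generic point of $Y_\omega$ only, which is equivalent because
$Y_\omega$ is reduced.

\section{Classification of compatible log structures}\label{sec:proof}

\subsection{Definitions and road-map}

\begin{dfn}[{\cite[Definition~4.2]{CR}}]\label{dfn:compatible}
A \emph{compatible log structure} consists of a log structure
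$\alpha\colon\foP\to\shO_Y$, a global section $t$ with $\alpha(t)=0$,
and a homomorphism $\psi\colon\foP\to\shP$ such that:
\begin{enumerate}[(a)]
\item $\psi(t)=\one$, and $\psi$ induces an isomorphism
$\foP/\shO_Y^\times\cong\shP$;
\item if $p\in\foP_y$ and $\psi(p)\in F_\sigma$, then
$\alpha(p)|_{Y_\sigma}$ has type $[\psi(p)]$.
\end{enumerate}
The section $t$ is the morphism to $k^\dagger$. Isomorphisms preserve
$\alpha$, $t$ and $\psi$.
\end{dfn}

Condition (b) is the divisor condition of \cite{CR}, read one component
at a time. We abbreviate $[\psi(p)]$ to $[p]$.

\begin{dfn}\label{dfn:well}
The space $Y$ is \emph{well glued at $y$} if the components through $y$
can be numbered $\sigma_1,\dots,\sigma_n$ so that, for every $l$, the
complex
\begin{equation}\label{eq:well}
A_{\sigma_l}\longrightarrow
\bigoplus_{i<l}A_{\sigma_i\cap\sigma_l}
\xrightarrow{\ (a_i)\mapsto(a_i-a_j)\ }
\bigoplus_{i<j<l}A_{\sigma_i\cap\sigma_j\cap\sigma_l}
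\end{equation}
is exact in the middle. It is \emph{well glued} if this holds at every
point.
\end{dfn}

We define $r$ in \S\ref{sec:r} and construct its inverse on liftable
tuples in \S\ref{sec:inverse}. In \S\ref{sec:patch} we show that
\eqref{eq:joint} implies \eqref{eq:lift} on a well glued space.

Let $Y^\circ=\coprod_\sigma Y_\sigma^\star$, a dense open subspace of
$Y$, and let $\shK$ be the direct image on $Y$ of
$\shO_{Y^\circ}^\times$. We view a section of $\shK$ as a tuple
$\xi=(\xi_\sigma)$ of rational functions on the components.

\subsection{From a log structure to slab sections}\label{sec:r}

Let $\foP$ be a compatible log structure. Over $Y^\circ$ its ghost
sheaf is $\NN$, generated by the image of $t$. So every local section
$p$ of $\foP$ can be written uniquely as
\[
p=\xi_\sigma(p)\,t^{\nu_\sigma(\psi(p))}\quad\text{on }Y_\sigma^\star,
\]
with $\xi_\sigma(p)$ a unit. This defines the \emph{leading
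coefficient}, a homomorphism $\xi\colon\foP^\gp\to\shK$. We have
$\xi(t)=1$, and $\xi_\sigma(p)=\alpha(p)|_{Y_\sigma}$ when
$\psi(p)\in F_\sigma$.

\begin{lem}\label{lem:r}
The function $\xi_\sigma(p)$ has type $[p]$. For each slab
$\rho=\sigma\cap\sigma'$ there is a unique nowhere vanishing section
$f_\rho$ of $\shL_\rho$ such that, for all local sections $p$,
\begin{equation}\label{eq:r}
[\xi_\sigma(p):\xi_{\sigma'}(p)]=f_\rho^{\,d_{\sigma\sigma'}([p])}.
\end{equation}
The tuple $f=(f_\rho)$ is liftable.
\end{lem}

\begin{proof}
We work in the stalk at $y$. The first assertion is multiplicative in
$p$. It holds for $t$, and it holds on $\psi^{-1}(F_\sigma)$ by
Definition~\ref{dfn:compatible}(b). These elements generate
$\foP_y^\gp$, because $\sigma\cap M$ generates $M$.

The left side of \eqref{eq:r} is also multiplicative in $p$. It equals
$1$ for $p=t$. It equals $1$ on $\psi^{-1}(F_\rho)$, where both
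leading coefficients are restrictions of the single function
$\alpha(p)$. These elements generate the kernel of the surjection
$\foP_y^\gp\to\ZZ$, $p\mapsto d_{\sigma\sigma'}([p])$. So \eqref{eq:r}
holds with $f_\rho$ the jump of any $p$ that maps to $1$. By
uniqueness, these germs form a global section.

Finally, given $m$, choose $p$ with $[p]=m$ and take
$x_\sigma=\xi_\sigma(p)$ in \eqref{eq:c}.
\end{proof}

We set $r(\foP)=f$. This is the map of \cite{CR}: the function denoted
there by $\widetilde h_\sigma(m)$ is the leading coefficient on
$Y_\sigma$ of a lift of $m$, and the slab section is defined in
\cite[\S4.5]{CR} by formula \eqref{eq:r} with
$d_{\sigma\sigma'}(m)=1$.

\subsection{From slab sections to a log structure}\label{sec:inverse}

For a liftable tuple $f$, define a subsheaf of monoids of
$\shP\times\shK$ by
\[
\foP_f=\left\{(p,\xi)\ \middle|\
\begin{array}{l}
\xi_\sigma\text{ has type }[p]\text{ for all }\sigma,\\[2pt]
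{}[\xi_\sigma:\xi_{\sigma'}]=f_\rho^{\,d_{\sigma\sigma'}([p])}
\text{ for all slabs }\rho=\sigma\cap\sigma'
\end{array}\right\}.
\]
Put $\psi(p,\xi)=p$ and $t=(\one,1)$, and define
\[
\alpha(p,\xi)|_{Y_\sigma}=
\begin{cases}
\xi_\sigma&\text{if }\nu_\sigma(p)=0,\\
0&\text{if }\nu_\sigma(p)>0.
\end{cases}
\]

\begin{pro}\label{pro:inverse}
These data form a compatible log structure, and $r(\foP_f)=f$.
Conversely, every compatible log structure $\foP$ with $r(\foP)=f$ is
isomorphic to $\foP_f$.
\end{pro}

\begin{proof}
The map $\psi$ is surjective because $f$ is liftable. The ratio of two
elements of one fibre is a tuple of units on the components that agree
on the slabs. By Definition~\ref{dfn:ggtc}(a), this is a unit on $Y$.
So $\shO_Y^\times$ acts simply transitively on the fibres of $\psi$.

Next we check that $\alpha(p,\xi)$ is a regular function on $Y$. If
$\nu_\sigma(p)=0$, then $[p]\in\sigma$, so $\xi_\sigma$ is regular on
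$Y_\sigma$. Consider a slab $\rho=\sigma\cap\sigma'$.
\begin{itemize}
\item If $\nu_\sigma(p)=\nu_{\sigma'}(p)=0$, then $[p]\in\rho$. The
jump is $1$, so $\xi_\sigma=\xi_{\sigma'}$ on $Y_\rho$.
\item If $\nu_\sigma(p)=0<\nu_{\sigma'}(p)$, then
$[p]\in\sigma\setminus\rho$. So $Y_\rho$ occurs in $D_\sigma([p])$, and
$\xi_\sigma$ vanishes on $Y_\rho$.
\item If both numbers are positive, both functions are zero.
\end{itemize}
In each case the two functions agree on $Y_\rho$, and
Definition~\ref{dfn:ggtc}(a) applies again.

The map $\alpha$ is multiplicative and $\alpha(t)=0$. If $p\ne0$ in
$P$, then some $\nu_\sigma(p)$ is positive, so $\alpha(p,\xi)$ is not a
unit at $y$. On $\psi^{-1}(0)=\shO_Y^\times$ the map $\alpha$ is the
identity. Thus $\foP_f$ is a log structure with ghost sheaf $\shP$. It
is integral, since $\shP\times\shK$ is, and compatible by construction.
The leading coefficient of $(p,\xi)$ is $\xi$, so $r(\foP_f)=f$.

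If $r(\foP)=f$, then Lemma~\ref{lem:r} gives a homomorphism
$(\psi,\xi)\colon\foP\to\foP_f$. It is a map of $\shO_Y^\times$-torsors
over $\shP$, hence an isomorphism. It preserves $t$. It preserves
$\alpha$ over $Y^\circ$, and therefore everywhere, since $Y$ is
reduced.
\end{proof}

\subsection{The joint condition implies liftability}\label{sec:patch}

\begin{lem}\label{lem:patch}
Suppose that $Y$ is well glued at $y$. For any units
$c_{\sigma\sigma'}=c_{\sigma'\sigma}^{-1}\in A_\rho^\times$ that satisfy
\eqref{eq:joint}, the equations \eqref{eq:lift} have a solution in
units.
\end{lem}

\begin{proof}
Let $\tau\in\Sigma$. By \eqref{eq:joint}, the images of the
$c_{\sigma\sigma'}$ in $A_\tau^\times$ form a cellular $1$-cocycle on
the polytope $Q_\tau$. This polytope is contractible, so their product
along an edge path in $Q_\tau$ depends only on the endpoints.

Number the components as in Definition~\ref{dfn:well}. For any $i,j$,
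let $c_{ij}\in A_{\sigma_i\cap\sigma_j}^\times$ be the product along a
path from $\sigma_i$ to $\sigma_j$ in $Q_{\sigma_i\cap\sigma_j}$. For
adjacent components this is the given unit. Taking
$\tau=\sigma_i\cap\sigma_j\cap\sigma_l$ shows that
$c_{li}c_{ij}=c_{lj}$ in $A_\tau$.

We construct units $u_i\in A_{\sigma_i}$ with $u_i=c_{ij}u_j$ in
$A_{\sigma_i\cap\sigma_j}$, starting with $u_1=1$. Given
$u_1,\dots,u_{l-1}$, put $a_i=c_{li}u_i\in A_{\sigma_i\cap\sigma_l}$.
In $A_{\sigma_i\cap\sigma_j\cap\sigma_l}$ we have
\[
a_i=c_{li}c_{ij}u_j=c_{lj}u_j=a_j .
\]
By \eqref{eq:well}, the $a_i$ are the restrictions of some
$u_l\in A_{\sigma_l}$. It is a unit, because it has the same residue at
$y$ as $a_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:r} and Proposition~\ref{pro:inverse} show that $r$ and
$f\mapsto\foP_f$ are inverse bijections between $\LS(Y)$ and the set of
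liftable tuples. This is (1). If $Y$ is well glued, every section of
$\shLS_Y^\times$ is liftable by Lemma~\ref{lem:patch}. This gives (2).
\end{proof}

\begin{rem}\label{rem:gap}
The proof of surjectivity in \cite[\S4.8]{CR} numbers the components by
a shelling. Then the intersection of $Y_{\sigma_l}$ with the earlier
components is, as a set, a union of slabs. Isomorphisms of line bundles
on these slabs are shown to agree on the joints, and are then glued
over the union without further argument. This step needs functions on
the slabs that agree on the reduced joints to glue, which is not among
the axioms and fails in \S\ref{sec:counter}.

Where this gluing is valid, \eqref{eq:well} is exact. Indeed, one glues
the $a_i$ that live on slabs, and every other
$Y_{\sigma_i\cap\sigma_l}$ with $i<l$ lies in one of those slabs. So
Theorem~\ref{thm:main}(2) covers all such spaces.
\end{rem}

\section{Examples}\label{sec:examples}

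\subsection{Spaces that are well glued}

\begin{pro}\label{pro:well}
The space $Y$ is well glued at $y$, for every numbering of the
components, in each of the following cases:
\begin{enumerate}[(i)]
\item $y$ lies on no joint;
\item $y$ is the generic point of a stratum;
\item $Y$ is toroidal crossing at $y$, that is, an \'etale
neighbourhood of $y$ has a smooth morphism to $\Spec k[\Sigma]$ that
respects the strata.
\end{enumerate}
Consequently $Y$ is well glued outside a closed subset $B$ of
codimension at least $3$.
\end{pro}

\begin{proof}
In case (i) there are at most two components, and there is nothing to
prove. For a Stanley--Reisner ring, \eqref{eq:well} is exact, since
compatible $a_i$ prescribe the coefficient of each monomial
consistently. Exactness can be tested after a faithfully flat
extension, and the strata remain reduced under completion and smooth
pull-back. This gives (ii), by Definition~\ref{dfn:ggtc}(c), and (iii).

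Now number all the components of $Y$. The complexes \eqref{eq:well} are
then the stalks of finitely many complexes of coherent sheaves. Let $B$
be the union of the supports of their middle cohomology. By (i) and
(ii), $B$ lies in the union of the joints and contains none of their
generic points.
\end{proof}

\subsection{Cohen--Macaulay spaces in characteristic zero}

\begin{pro}\label{pro:S3}
If $k$ has characteristic zero and $Y$ satisfies Serre's condition
$S_3$, then $r$ is bijective.
\end{pro}

\begin{proof}
Order the two components at each slab, and choose a cyclic order at
each joint. The cellular differentials give a complex of coherent
sheaves
\[
C^0=\bigoplus_\sigma\shO_{Y_\sigma}\xrightarrow{\ \delta^0\ }
C^1=\bigoplus_\rho\shO_{Y_\rho}\xrightarrow{\ \delta^1\ }
\bigoplus_\omega\shO_{Y_\omega},
\]
with $\ker\delta^0=\shO_Y$. We first show that
$\shH=\ker\delta^1/\im\delta^0$ is zero. The proof of
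Lemma~\ref{lem:patch}, written additively, shows that $\shH$ is
supported on $B$. Suppose that $y$ is a generic point of its support,
so that $\dim A\ge3$. Then $A$ has depth at least $3$. By normality
$C^0_y$ has depth at least $2$, and by reducedness $C^1_y$ and its
submodule $\ker\delta^1_y$ have depth at least $1$. Recall that
$\depth(G/G')\ge\min(\depth G,\depth G'-1)$ for finite modules
$G'\subset G$ \cite[Proposition~1.2.9]{BH}. This gives
$\depth(\im\delta^0_y)\ge2$, and then $\depth\shH_y\ge1$. That is
impossible for a nonzero module of finite length.

Now let $y$ be any point, and let $c$ satisfy \eqref{eq:joint}. The
residues of the $c_{\sigma\sigma'}$ at $y$ form a cocycle on a
polytope, hence a coboundary. After rescaling the $x_\sigma$, we may
assume that these residues are $1$. Over the completion $\widehat A$,
the $\log c_{\sigma\sigma'}$ form an additive cocycle. Since $\shH=0$,
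we can write $\log c_{\sigma\sigma'}=a_\sigma-a_{\sigma'}$ with
$a_\sigma\in\widehat A_\sigma$. The $a_\sigma$ have a common residue,
which we may take to be $0$. Then $u_\sigma=\exp a_\sigma$ solves
\eqref{eq:lift} over $\widehat A$.

The equations \eqref{eq:lift} are $A$-linear, and all entries of a
solution have the same residue. By flatness, the solutions over $A$
generate those over $\widehat A$, so one of them has nonzero residue.
Thus every section is liftable, and Theorem~\ref{thm:main}(1) applies.
\end{proof}

\subsection{A section that comes from no log structure}\label{sec:counter}

We prove Theorem~\ref{thm:counter}. Let $k$ be algebraically closed.

\subsubsection{The component}
Let $V$ be an abelian $3$-fold and $H$ a very ample line bundle on $V$.
The ring $R=\bigoplus_{n\ge0}H^0(V,H^n)$ is a finitely generated normal
domain. Away from the vertex $o$, its spectrum is a
$\mathbb{G}_m$-bundle over $V$. By Bertini's theorem, choose
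$s_1,s_2\in R_1$ that cut out smooth irreducible surfaces meeting
transversally in an irreducible curve $C$. The ideals $(s_1)$ and
$(s_2)$ are distinct primes, since a section that vanishes on
$(s_i=0)$ is divisible by $s_i$. The Koszul sequence
\[
0\to\shO_V\to H\oplus H\to\mathcal I_C\otimes H^2\to0
\]
gives an exact sequence
\[
R_1\oplus R_1\xrightarrow{(s_1,s_2)}H^0(V,\mathcal I_C\otimes H^2)
\to H^1(V,\shO_V)\to H^1(V,H)^{\oplus2}.
\]
Here $H^1(V,\shO_V)\neq0$ and $H^1(V,H)=0$ \cite[\S\S13, 16]{Mu}. So
there is an $e\in R_2$ that vanishes on $C$ and does not lie in
$(s_1,s_2)$. By homogeneity,
\begin{equation}\label{eq:e}
e\notin(s_1,s_2)R_o ,
\end{equation}
where $R_o$ is the local ring at the vertex. Put $S=R[(1+e)^{-1}]$ and
$X=\Spec S$. Note that $o\in X$.

\subsubsection{The space}
Let $Y_0=(a_1b_1=a_2b_2=0)\subset\AA^4$. This is the Stanley--Reisner
scheme of the fan of the four quadrants in $\ZZ^2$. It is also the
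boundary of the Gorenstein toric $3$-fold $(a_1b_1=a_2b_2)$, which
provides its ggtc structure and a compatible log structure. Map $Y_0$
to $\AA^2$ by $(a_1+b_1,a_2+b_2)$, map $X$ to $\AA^2$ by $(s_1,s_2)$,
and set
\[
Y=X\times_{\AA^2}Y_0=
\Spec S[a_1,a_2]/\bigl(a_1(a_1-s_1),\,a_2(a_2-s_2)\bigr).
\]
Pull back the stratification and $(\shP,\one)$ from $Y_0$. All nine
strata are irreducible. There are four normal components
\[
Y_{ij}=(a_1=is_1,\ a_2=js_2)\cong X,\qquad i,j\in\{0,1\}.
\]
The slab between $Y_{0j}$ and $Y_{1j}$ is $\Spec S/(s_1)$, and the slab
between $Y_{i0}$ and $Y_{i1}$ is $\Spec S/(s_2)$. The only joint is the
part in $X$ of the reduced cone over $C$.

We check that $Y$ is a viable ggtc space. A function on $Y$ is uniquely
of the form $g_0+g_1a_1+g_2a_2+g_3a_1a_2$ with $g_0,\dots,g_3\in S$.
Its restriction to $Y_{ij}$ is
\[
h_{ij}=g_0+ig_1s_1+jg_2s_2+ijg_3s_1s_2 .
\]
The $h_{ij}$ determine the function, so $Y$ is reduced. Any quadruple
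$(h_{ij})$ that agrees on the slabs arises in this way, because
\[
h_{11}-h_{10}-h_{01}+h_{00}\in(s_1)\cap(s_2)=(s_1s_2).
\]
So $Y$ is the push-out of its components along its slabs. Exactly two
components pass through each open slab, and
Definition~\ref{dfn:ggtc}(a) holds. Part (b) is inherited from $Y_0$.
At the generic point of a stratum, those $s_i$ that vanish there form a
regular system of parameters on $X$, so Cohen's structure theorem gives
(c). Finally, the pull-back of a monomial $z^m$ from $Y_0$ has type $m$
on each component whose cone contains $m$. So $Y$ is viable, and the
log structure pulled back from $Y_0$ is compatible.

\subsubsection{The section}
Let $f^0$ be the image under $r$ of this log structure. Define $f$ by
multiplying the section of $f^0$ on the slab between $Y_{00}$ and
$Y_{10}$ by the unit $1+e$, leaving the other three unchanged. Since
$e$ vanishes on the joint, $f$ still satisfies \eqref{eq:joint}. Thus
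$f\in\Gamma(Y,\shLS_Y^\times)$.

Let $y$ be the point of $Y$ over $o$, and choose $m$ with
$d_{00,10}(m)=1$. As $f^0$ is liftable, we can choose the $x_\sigma$ so
that the units \eqref{eq:c} for $f$ are $c_{00,10}=1+e$ and $1$ on the
other three slabs. A solution of \eqref{eq:lift} would consist of
$u_{ij}\in R_o^\times$ with
\[
u_{00}\equiv(1+e)u_{10},\qquad
u_{10}\equiv u_{11}\equiv u_{01}\equiv u_{00}
\pmod{(s_1,s_2)}.
\]
This forces $e\in(s_1,s_2)R_o$, contradicting \eqref{eq:e}. So $f$ is
not liftable, and by Lemma~\ref{lem:r} it is not in the image of $r$.
\qed

\end{document}
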